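\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\var}{\mathcal{V}}
\newcommand{\st}{\mathit{St}}
\newcommand{\mgu}{\operatorname{mgu}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\enca}{\operatorname{enca}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\priv}{\operatorname{priv}}
\newcommand{\Ded}{\operatorname{Ded}}
\newcommand{\Syn}{\operatorname{Syn}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Msg}{\mathsf{Msg}}
\newcommand{\Key}{\mathsf{Key}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\hidden}{\mathsf{hidden}}
\newcommand{\simpl}{\rightsquigarrow}
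\newcommand{\tle}{\trianglelefteq}

\title{Solving deducibility constraints without normalizing proofs.\\ Application to key cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attacks on a bounded number of sessions of a security protocol are commonly described by deducibility constraint systems. Comon-Lundh, Cortier and Z\u{a}linescu showed that a few simplification rules reduce such a system, in non-deterministic polynomial time, to solved forms that represent all its solutions. They deduced that detecting key cycles is NP-complete.

We give short, self-contained proofs of both results, for the same rules and the same messages. The main tool is an explicit formula for the knowledge of the intruder, which is proved by checking that one set is closed under the deduction rules. Completeness of the simplification rules can be read off this formula. The same formula yields small attacks for strict key cycles, key cycles and key orderings at once.
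\end{abstract}

\section{Introduction}

A security protocol must achieve its goals against an intruder who reads all messages and forges new ones. Even in a bounded number of sessions she has infinitely many messages to choose from. The existence of an attack on secrecy is nevertheless decidable~\cite{AL00,MS01}, and is NP-complete~\cite{RT03}.

\paragraph{The constraint system approach.}
Once the order of the communications is fixed, the possible executions are the solutions of a \emph{deducibility constraint system}~\cite{MS01,CS03}. For secrecy it is enough to know whether a solution exists. Other properties require a description of all solutions. Comon-Lundh, Cortier and Z\u{a}linescu~\cite{CCZ} obtained one: their simplification rules lead to \emph{solved forms} without losing any solution, and all derivations have polynomial length if the constraints already processed are memorized. This is Theorem~\ref{thm:main} below (Theorems~4.3 and~4.17 of~\cite{CCZ}).

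Their proof has two long parts, and we replace both. The first is completeness. It rests on a normal form for the intruder's proofs, the ``simple'' proofs, and on two case analyses of such proofs~\cite[Lemmas~4.8--4.10]{CCZ}. We compute instead a set $B(T)$ of subterms of the messages $T$ sent so far, without looking at the solution $\theta$. We show that, when the earlier constraints are solved and $\theta$ satisfies no equation that the rules could guess,
\[
\text{the terms deducible from } T\theta \text{ are exactly those composed from } B(T)\theta .
\]
It suffices to check that the latter set is closed under decomposition (Lemma~\ref{lem:basis}). No proof is ever chosen, minimized or transformed.

The second part justifies memorization. In~\cite[Section~4.6]{CCZ} it uses a multiset ordering that depends on the derivation, an abstract theory of constraint transformations, and a separate induction showing that constraint systems remain well formed. We use one syntactic notion of redundancy, which gives correctness and well-formedness together. Inclusion and the subterm relation are enough to order the constraints, because a memorized constraint that mentions an eliminated variable can be ignored.

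\paragraph{Application to key cycles.}
Results that transfer symbolic security to the computational model usually forbid messages such as $\enc(k,k)$. They exclude strict key cycles~\cite{AR02}, or key cycles in a finer sense~\cite{Laud02,Janvier06}, or violations of a given ordering of the keys~\cite{BP04}. The main application in~\cite{CCZ} is that detecting each of these is NP-complete (Theorem~\ref{thm:cycles} below). Its proof takes four more inductions on the intruder's proofs, and treats the finer notion separately. Here the formula above replaces these inductions, and one argument covers the three notions. The argument also handles asymmetric encryption under a key chosen by the intruder, which needs some care (Remark~\ref{rem:solved}).

\paragraph{Related work.}
The closest alternative proof we know of is due to Tiu, Gor\'e and Dawson~\cite{TGD10}. They represent all solutions, for pairing and symmetric encryption and with different rules, by means of cut elimination and normal derivations in a sequent calculus. The small-attack argument of Rusinowitch and Turuani~\cite{RT03} and its recent form through typed proofs~\cite{RSS25} also start from normal proofs, and they preserve only the existence of a solution.

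Several of our ingredients are known. Describing knowledge as synthesis after analysis is familiar from Paulson's work~\cite{Paulson98}. A finite basis of the knowledge that commutes with substitutions underlies the regular frames of Boreale and Buscemi~\cite{BB05}, and the knowledge bases of~\cite{DeepSec} play a similar role. Lemma~\ref{lem:basis} is a statement of this kind, whose hypothesis matches the rules of~\cite{CCZ} exactly. Deleting what follows from smaller formulas is the redundancy principle of saturation~\cite{BG01}, and~\cite{CCZ} uses it in semantic form. The idea of letting the intruder forward all she knows is taken from~\cite{CCZ}. Small solutions built from subterms of the system, and solutions that are one-to-one on these subterms, appear in the work of Avanesov, Chevalier, Rusinowitch and Turuani~\cite{ACRT11,ACRT12}. Our contribution is the resulting short proof. The only result it uses without proof is the NP-hardness of graph 3-colorability.

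\paragraph{Outline of the paper.}
Sections~\ref{sec:messages} and~\ref{sec:systems} recall the model of~\cite{CCZ}. Section~\ref{sec:simplify} proves the theorem on simplification, and Section~\ref{sec:cycles} the theorem on key cycles. Section~\ref{sec:conclusion} concludes.

\section{Messages and the intruder}\label{sec:messages}

\subsection{Syntax}

Terms are built from names and variables with the binary symbols $\langle\,\rangle$, $\enc$, $\enca$, $\sign$ and the unary symbol $\priv$. These stand for pairing, symmetric and asymmetric encryption, signature, and the private key matching a public key. Names and variables have sorts, with infinitely many of each sort, and each symbol has argument sorts and a result sort. In addition, every term has the sort $\Msg$. All terms and substitutions are well sorted. We write $\sigma\theta$ for $\sigma$ followed by $\theta$.

The variables and the subterms of a set $E$ of terms are denoted by $\var(E)$ and $\st(E)$, and its cardinality by $\sharp E$. A term without variables is \emph{ground}. Algorithms store $E$ as a directed acyclic graph (DAG) with one node for each subterm.

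We recall how unification works~\cite{Robinson65}. If $s\ne t$ and $s\theta=t\theta$, then descending in $s$ and $t$ in parallel leads to a \emph{disagreement}: a variable $x$ and a term $r$, both in $\st(\{s,t\})$, with $x\notin\var(r)$ and $x\theta=r\theta$. The binding $x\mapsto r$ is well sorted, after exchanging $x$ and $r$ if $r$ is a variable whose only sort is $\Msg$. Applying such bindings until $s$ and $t$ coincide yields $\sigma=\mgu(s,t)$. If $E$ is finite and $s,t\in\st(E)$, then
\begin{equation}\label{eq:mgu}
\var(E\sigma)\subsetneq\var(E),\qquad
\sigma \text{ fixes each variable of } E\sigma,\qquad
\st(E\sigma)=\st(E)\sigma,\qquad
\sigma\theta=\theta .
\end{equation}
Indeed, these properties hold for one binding and are preserved by composition.

\subsection{Intruder capabilities}

The intruder has the \emph{composition} rules
\[
u,\ v\ \longrightarrow\ f(u,v)\qquad\text{for each binary symbol } f,
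\]
and the \emph{decomposition} rules
\[
\pair{u}{v}\longrightarrow u,\qquad
\pair{u}{v}\longrightarrow v,\qquad
\enc(u,v),\ v\longrightarrow u,\qquad
\enca(u,v),\ \priv(v)\longrightarrow u .
\]
The decomposition rule $\sign(u,v)\longrightarrow u$ may be added or left out, and everything below holds either way. In a rule instance, $u$ and $v$ are any terms for which the premises and the conclusion are well sorted.

Let $\Ded(T)$ be the least set that contains $T$ and is closed under all rules. Let $\Syn(T)$ be the least set that contains $T$ and is closed under composition. We write $T\vdash u$ for $u\in\Ded(T)$. The following facts are immediate, and we use them freely.
\begin{itemize}
\item If $T\vdash u$, then $T\sigma\vdash u\sigma$, and every name or variable of $u$ occurs in $T$.
\item If $T'\subseteq\Ded(T)$, then $\Ded(T')\subseteq\Ded(T)$.
\item An element of $\Syn(T)$ belongs to $T$ or has the form $f(u,v)$ with $u,v\in\Syn(T)$.
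\end{itemize}

\section{Constraint systems and security properties}\label{sec:systems}

\subsection{Deducibility constraint systems}

\begin{definition}
A \emph{constraint} $T\Vdash u$ consists of a finite non-empty set of terms $T$ and a term $u$. It \emph{introduces} the variables in $\var(u)\setminus\var(T)$. A \emph{constraint system} is a finite set $C$ of constraints whose left-hand sides form a chain under inclusion, and in which every variable is introduced by some constraint. A \emph{solution} of $C$ is a ground substitution $\theta$ with $T\theta\vdash u\theta$ for all $(T\Vdash u)\in C$.
\end{definition}

Here $T$ holds the messages that the intruder has seen, and $u$ is the pattern that the next recipient expects. We take ground substitutions to be defined on all variables. This is harmless, since every sort contains a name.

We say that a finite set of terms $T$ \emph{extends} $C$ if it includes every left-hand side of $C$ and $\var(T)\subseteq\var(C)$. We write $C_{\subsetneq T}$ for the set of constraints of $C$ whose left-hand side is strictly included in $T$.

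\begin{lemma}\label{lem:systems}
Let $C$ be a constraint system.
\begin{enumerate}
\item If $T$ is a left-hand side of $C$, then $C_{\subsetneq T}$ is a constraint system and $T$ extends it.
\item $C\sigma$ is a constraint system for every substitution $\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the left-hand sides form a chain, a variable that occurs in one of them is introduced by a constraint with a strictly smaller left-hand side. This gives~(1). For~(2), let $x\in\var(C\sigma)$, and choose $(T\Vdash u)\in C$ with $T$ minimal such that $x$ occurs in $T\sigma\Vdash u\sigma$. If $x$ occurred in $y\sigma$ for some $y\in\var(T)$, the constraint that introduces $y$ would contradict minimality. Hence $T\sigma\Vdash u\sigma$ introduces $x$.
\end{proof}

\subsection{Security properties}

A \emph{property} is a first-order formula $\phi$ whose predicates have a fixed, arbitrary interpretation on ground terms. An \emph{attack for $C$ and $\phi$} is a solution of $C$ that satisfies $\phi$. All we need to know is that
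\begin{equation}\label{eq:phi}
\theta \text{ satisfies } \phi\sigma \quad\Longleftrightarrow\quad \sigma\theta \text{ satisfies } \phi .
\end{equation}

\section{Simplifying constraint systems}\label{sec:simplify}

A constraint system is \emph{solved} if all its right-hand sides are variables. For a variable $x$ of a solved system $C$, let $T_x$ be the least set such that $(T_x\Vdash x)\in C$. As some constraint introduces $x$, we have $x\notin\var(T_x)$. The symbol $\bot$ denotes failure: it has no solution, and it ends a derivation.

\subsection{Simplification rules}

Figure~\ref{fig:rules} lists the rules of~\cite{CCZ}. We call $R_2$, $R_3$ and $R'_3$ the \emph{unification rules}.

\begin{figure}[t]
\[
\begin{array}{l@{\quad}l@{\quad}l}
 & \text{result } C' & \text{condition}\\[2pt]\hline\\[-9pt]
R_1 & C\setminus\{c\} & T\cup\{x \mid (T'\Vdash x)\in C,\ T'\subsetneq T,\ x\text{ a variable}\}\vdash u\\[4pt]
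R_2 & C\mu,\ \ \mu=\mgu(t,u) & t\in\st(T),\ t\neq u,\ \text{neither is a variable}\\[4pt]
R_3 & C\mu,\ \ \mu=\mgu(t,t') & t,t'\in\st(T),\ t\neq t',\ \text{neither is a variable}\\[4pt]
R'_3 & C\mu,\ \ \mu=\mgu(t,t') & \enca(s,t),\priv(t')\in\st(T),\ t\neq t',\\
 & & t \text{ or } t' \text{ is a variable}\\[4pt]
R_4 & \bot & T \text{ and } u \text{ are ground},\ T\nvdash u\\[4pt]
R_f & (C\setminus\{c\})\cup\{T\Vdash u_1,\,T\Vdash u_2\} & u=f(u_1,u_2)
\end{array}
\]
\caption{The steps $C\simpl_\mu C'$ at a constraint $c=(T\Vdash u)$ of $C$. In $R_1$, $R_4$ and $R_f$, the substitution $\mu$ is the identity.}
\label{fig:rules}
\end{figure}

With \emph{memorization}, the rules act on pairs $C;D$, where $D$ is the set of constraints removed so far:
\[
C;D\ \simpl_\mu\ C'\setminus D\,;\ D\cup(C\setminus C')\qquad\text{whenever } C\simpl_\mu C' .
\]
It is understood that $\bot\setminus D=\bot$. We write $\simpl^*_\sigma$ for a sequence of zero or more steps whose substitutions compose to $\sigma$.

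\begin{theorem}[\cite{CCZ}]\label{thm:main}
Let $C$ be a constraint system with $N$ distinct subterms, and let $\phi$ be a property.
\begin{enumerate}
\item (Correctness) Suppose that $C;\emptyset\simpl^*_\sigma C';D'$ with $C'\ne\bot$. Then $C'$ is a constraint system and $\var(C')=\var(C\sigma)$. For each attack $\theta$ for $C'$ and $\phi\sigma$, the substitution $\sigma\theta$ is an attack for $C$ and $\phi$.
\item (Completeness) For each attack $\theta$ for $C$ and $\phi$, there is a derivation $C;\emptyset\simpl^*_\sigma C';D'$ such that $C'$ is solved, $\theta=\sigma\theta$, and $\theta$ is an attack for $C'$ and $\phi\sigma$.
\item (Termination) Every derivation from $C;\emptyset$ has at most $(N+1)(N^2+1)$ steps.
\end{enumerate}
Without memorization, (1) and (2) still hold and every derivation is finite.
\end{theorem}

In~\cite{CCZ}, completeness asks for $\theta=\sigma\theta'$ with some $\theta'$. With our convention on domains, $\theta$ itself serves as $\theta'$. The next three subsections treat the three items in turn.

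\subsection{Correctness}

Put $(T'\Vdash v)<(T\Vdash u)$ if $T'\subsetneq T$, or if $T'=T$ and $v$ is a proper subterm of $u$. This is a strict partial order. Let $\rhs_{<c}(C)$ be the set of right-hand sides of the constraints of $C$ that are smaller than $c$. A constraint $c=(T\Vdash u)$, which need not belong to $C$, is \emph{redundant in $C$} if
\[
T\cup\rhs_{<c}(C)\vdash u .
\]

\begin{lemma}\label{lem:delete}
Let $C$ be a constraint system and let $c\in C$ be redundant in $C$. Then $C^-=C\setminus\{c\}$ is a constraint system with the same variables and the same solutions as $C$. Every constraint that is redundant in $C$ is redundant in $C^-$.
\end{lemma}
\begin{proof}
Let $c=(T\Vdash u)$. Each $v\in\rhs_{<c}(C)$ comes from a constraint $(T'\Vdash v)\in C^-$ with $T'\subseteq T$. A variable introduced by $c$ must occur in one of these $v$, and then $T'\Vdash v$ introduces it too. A solution $\theta$ of $C^-$ satisfies $T\theta\vdash v\theta$ for all these $v$, hence $T\theta\vdash u\theta$.

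The removal of $c$ can affect the redundancy of $d=(T''\Vdash w)$ only if $c<d$. In that case $T''\cup\rhs_{<d}(C^-)$ includes $T\cup\rhs_{<c}(C)$, so the missing term $u$ is deducible from it.
\end{proof}

\begin{lemma}[correctness]\label{lem:correct}
Let $C_0$ be a constraint system, and let $C_0;\emptyset\simpl^*_\sigma C;D$ with $C\neq\bot$. Then:
\begin{enumerate}
\item[(a)] $C$ is a constraint system and $\var(C)=\var(C_0\sigma)$;
\item[(b)] if $\theta$ is a solution of $C$, then $\sigma\theta$ is a solution of $C_0$;
\item[(c)] every $d\in D$ with $\var(d)\subseteq\var(C)$ is redundant in $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims hold initially. Assume them for $C;D$, and consider a step $C\simpl_\mu C'\neq\bot$. Let $D^+=D\cup(C\setminus C')$ be the new memory. Put $C^+=C\mu$ for a unification rule, and $C^+=C\cup C'$ otherwise. In both cases the new system $C'\setminus D$ equals $C^+\setminus D^+$. It is enough to prove (a)--(c) for $C^+;D^+$ and $\sigma\mu$. Indeed, the members of $C^+\cap D^+$ are then redundant by~(c), and Lemma~\ref{lem:delete} removes them one at a time while preserving (a)--(c).

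For $R_1$ and $R_f$, the set $C^+$ includes $C$ and has the same left-hand sides and variables. So (a) and (b) persist, and so does (c) for the members of $D$. The constraint in $C\setminus C'$ is redundant in $C^+$, by the condition of $R_1$ or by one composition.

For a unification rule, (a) follows from Lemma~\ref{lem:systems}, and (b) is clear. Let $d\in D^+$ with $\var(d)\subseteq\var(C\mu)$. By~\eqref{eq:mgu}, we have $d\mu=d$ and $\var(d)\subseteq\var(C)$. In particular $d\notin C\setminus C\mu$. Hence $d\in D$, and $d$ is redundant in $C$. Since $\mu$ fixes all subterms of $d$, the relation $e<d$ implies $e\mu<d$. Applying $\mu$ to the deduction that makes $d$ redundant in $C$ thus shows that $d$ is redundant in $C\mu$.
\end{proof}

\subsection{Completeness}

Let $T$ be a finite set of terms. Let $A(T)$ be the least set that contains $T\cup\var(T)$ and is closed under those rule instances whose premises and conclusion all lie in $\st(T)$. The \emph{basis} of $T$ is
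\[
B(T)=A(T)\setminus\var(T).
\]
It grows with $T$, and saturation computes it in polynomial time.

We say that $\theta$ \emph{separates} $T$ if $t\theta=t'\theta$ implies $t=t'$ in both of the following cases:
\begin{itemize}
\item $t$ and $t'$ are non-variable subterms of $T$;
\item $\enca(s,t)$ and $\priv(t')$ are subterms of $T$, for some $s$.
\end{itemize}

\begin{lemma}[basis]\label{lem:basis}
Let $\theta$ be a solution of a solved system $C$. If $T$ extends $C$ and $\theta$ separates $T$, then
\[
\Ded(T\theta)=\Syn(B(T)\theta).
\]
\end{lemma}
\begin{proof}
We use induction on $\sharp T$. Put $S=\Syn(B(T)\theta)$. For $x\in\var(T)$ we have $T_x\subsetneq T$. By Lemma~\ref{lem:systems}, the induction hypothesis applies to $T_x$ and $C_{\subsetneq T_x}$, so
\[
x\theta\in\Ded(T_x\theta)=\Syn(B(T_x)\theta).
\]
Thus $x\theta$ lies both in $\Ded(T\theta)$ and in $S$. Since $B(T)\subseteq\Ded(T\cup\var(T))$, the former gives $S\subseteq\Ded(T\theta)$. The latter gives the implication from right to left in
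\begin{equation}\label{eq:lift}
t\theta\in S\quad\Longleftrightarrow\quad t\in A(T),\qquad\text{for all } t\in\st(T).
\end{equation}
The other implication is proved by induction on $t$. Variables of $T$ are in $A(T)$, so assume that $t$ is not a variable. If $t\theta\in B(T)\theta$, then $t\in B(T)$ by separation. Otherwise $t=f(t_1,t_2)$ with $t_1\theta,t_2\theta\in S$. Then $t_1,t_2\in A(T)$, and $t\in A(T)$ by composition.

The set $S$ contains $T\theta$ by~\eqref{eq:lift} and is closed under composition. It remains to show that it is closed under decomposition. Consider a decomposition whose premises are in $S$, with first premise $f(m_1,m_2)$ and conclusion $m_i$. If $m_1,m_2\in S$, we are done. Otherwise $f(m_1,m_2)=f(t_1,t_2)\theta$ for some $f(t_1,t_2)\in B(T)$. The same rule applies to $f(t_1,t_2)$ within $A(T)$, because its second premise, if it has one, is available:
\begin{itemize}
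\item If $f=\enc$, then $t_2\theta\in S$, so $t_2\in A(T)$ by~\eqref{eq:lift}.
\item If $f=\enca$, then $\priv(t_2\theta)\in S$. No composition produces this term, so it equals $\priv(t')\theta$ for some $\priv(t')\in B(T)$. Separation gives $t'=t_2$.
\end{itemize}
Hence $t_i\in A(T)$, and $m_i=t_i\theta\in S$ by~\eqref{eq:lift}.
\end{proof}

For ground $T$ and $C=\emptyset$, the lemma reads $\Ded(T)=\Syn(B(T))$. Thus $T\vdash u$ is decidable in polynomial time, by one bottom-up pass over $u$. If $T$ or $u$ contains variables, we treat them as names.

\begin{example}
Let $C$ consist of $\{a,b\}\Vdash x$, and let $T=\{a,b,\priv(a),\enca(k,x)\}$. Then $B(T)=T$. The solution $x\mapsto b$ separates $T$, so it keeps $k$ secret. The solution $x\mapsto a$ reveals $k$. It does not separate $T$, and $x=a$ is the equation that $R'_3$ guesses.
\end{example}

\begin{lemma}[completeness]\label{lem:complete}
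Let $\theta$ be a solution of an unsolved constraint system $C$. There is a step $C\simpl_\mu C'$ such that $\mu\theta=\theta$ and $\theta$ is a solution of $C'$.
\end{lemma}
\begin{proof}
By~\eqref{eq:mgu}, any unification step on two terms that $\theta$ makes equal will do. Choose $(T\Vdash u)\in C$ with $u$ not a variable and $T$ minimal. If $\theta$ does not separate $T$, then $R_3$ or $R'_3$ provides such a step. Otherwise Lemma~\ref{lem:basis} applies to the solved system $C_{\subsetneq T}$, and $u\theta\in\Syn(B(T)\theta)=\Ded(T\theta)$. One of the following cases therefore occurs.
\begin{itemize}
\item $u\theta=t\theta$ for some $t\in B(T)$ with $t\ne u$. Apply $R_2$.
\item $u\in B(T)$. Then $T\cup\var(T)\vdash u$, and each variable of $T$ is a right-hand side of $C_{\subsetneq T}$. Apply $R_1$.
\item $u=f(u_1,u_2)$ with $u_1\theta,u_2\theta\in\Ded(T\theta)$. Apply $R_f$.\qedhere
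\end{itemize}
\end{proof}

\subsection{Termination}

\begin{lemma}\label{lem:terminate}
Let $N=\sharp\st(C)$. A derivation from $C;\emptyset$ has at most $(N+1)(N^2+1)$ steps. A derivation from $C$ without memorization is finite.
\end{lemma}
\begin{proof}
Each unification step eliminates a variable. So there are at most $N$ of them, and they cut the derivation into at most $N+1$ phases. During a phase the accumulated substitution $\sigma$ is constant. Every constraint then has the form $T\sigma\Vdash t$, where $T$ is one of the at most $N$ left-hand sides of $C$ and $t\in\st(C\sigma)$. By~\eqref{eq:mgu}, $\sharp\st(C\sigma)\le N$, so there are at most $N^2$ such constraints. Each step $R_1$ or $R_f$ removes one of them, and memorization prevents its return. Adding a possible last step $R_4$ gives the bound.

Without memorization, each phase is still finite, since $R_1$ and $R_f$ decrease the sum of the sizes of the right-hand sides, written as trees.
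\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Item~(1) follows from Lemma~\ref{lem:correct} and~\eqref{eq:phi}, and item~(3) is Lemma~\ref{lem:terminate}. For item~(2), apply Lemma~\ref{lem:complete} as long as the current system is unsolved. Removing memorized constraints keeps $\theta$ a solution, and leaves a constraint system by item~(1). By item~(3) we reach a solved system. We have $\sigma\theta=\theta$, so $\theta$ satisfies $\phi\sigma$ by~\eqref{eq:phi}.

A step without memorization is a step taken with an empty memory. So item~(1) carries over one step at a time, and item~(2) follows as above.\qed

\medskip
Each step takes polynomial time on a DAG with at most $N$ nodes. Guessing a derivation therefore gives the following.

\begin{corollary}[\cite{CCZ}]
If the existence of an attack for instances of $\phi$ is decidable in polynomial time on solved systems, given as DAGs, then it is in NP on arbitrary constraint systems.
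\end{corollary}

\section{Decidability of key cycles}\label{sec:cycles}

As in~\cite[Section~5]{CCZ}, symmetric keys are now atomic. There is a sort $\Key$, the symbol $\enc$ has arity $\Msg\times\Key\to\Msg$, and all other argument and result sorts are $\Msg$. A \emph{key} is a name of sort $\Key$. For a finite set $S$ of ground terms, $\hidden(S)$ is the set of keys that occur in $S$ and are not deducible from $S$.

\subsection{Key cycles and key orderings}

Write $s\sqsubseteq t$ if $s$ is reached from the root of $t$ by entering only components of pairs and first arguments of $\enc$, zero or more times. Let $\rho$ be either $\sqsubseteq$ or the subterm relation. A key $k$ \emph{encrypts} $k'$ in a set $M$ if $\enc(m',k)\sqsubseteq m$ and $k'\mathrel{\rho}m'$ for some $m\in M$ and some $m'$.

An occurrence of a key is \emph{protected by $k$} if it lies in the first argument of a subterm $\enc(m',k)$. Conventions differ on which occurrences need protection, so we make this a parameter. Write $f_i$ for the $i$th argument place of the symbol $f$. Fix any set $F$ of places that contains neither $\enc_1$ nor the places of pairs. An occurrence is in \emph{plain text} if the path leading to it avoids $F$. For instance, $F=\{\enc_2\}$ exempts the uses of a key for encrypting, and $F=\emptyset$ exempts nothing. Remark~\ref{rem:plain} covers one further variant.

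\begin{definition}
Let $S$ be a finite set of ground terms, let $K=\hidden(S)$, and let $M=\Ded(S)$.
\begin{itemize}
\item (Strict key cycle) $P_{skc}(S)$ holds if the relation ``encrypts in $M$'' has a cycle within $K$.
\item (Key cycle) $P_{kc}(S)$ holds if $K$ has no strict partial order in which each plain-text occurrence in $M$ of a key of $K$ is protected by a smaller key of $K$.
\item (Key ordering) For a given strict partial order $\prec$ on keys, $\overline{P}_\prec(S)$ holds if there are $k,k'\in K$ such that $k$ encrypts $k'$ in $M$ and $k'\preceq k$.
\end{itemize}
\end{definition}

From now on, $P$ is any of these predicates, for any choice of $\rho$ and $F$.

\begin{theorem}[\cite{CCZ}]\label{thm:cycles}
The following problem is NP-complete. Given a constraint system $C$, a set $L$ that extends $C$, and the order $\prec$ if $P=\overline{P}_\prec$, decide whether $P(L\theta)$ holds for some solution $\theta$ of $C$.
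\end{theorem}

For a protocol with a bounded number of sessions, one first guesses the order of the communications. This determines $C$ and the final knowledge $L$ of the intruder.

\subsection{A common description of the three properties}

Fix a set $K$ of keys, and label the edges in the tree of a ground term as follows.
\begin{itemize}
\item The edges leaving a pair have no label.
\item The edge from $\enc(m,k)$ to its first argument has label $k$ if $k\in K$, and no label otherwise.
\item Any other edge is labeled by its place $f_i$. We call such labels \emph{marks}.
\end{itemize}
A \emph{trail} is the word of labels on the path from the root to a leaf $k\in K$, followed by $k$. For ground terms or sets of ground terms, write $M\tle M'$ if every trail of $M$ becomes a trail of $M'$ after erasing zero or more marks. This relation is transitive, and it has two simple properties.
\begin{enumerate}
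\item[(T1)] If $M\cap K=\emptyset$, then $\Syn(M)\tle M$. Indeed, $\Syn(M)\cap K=\emptyset$ as well, so no edge created by a composition is labeled by a key.
\item[(T2)] If $t$ has no variable of sort $\Key$, and $x\theta\tle x\tau$ for all $x\in\var(t)$, then $t\theta\tle t\tau$. Indeed, the edges of $t$ have the same labels in both instances.
\end{enumerate}

\begin{lemma}\label{lem:trails}
Let $S$ be a finite set of ground terms, and let $K=\hidden(S)$.
\begin{enumerate}
\item If $P(S)$ holds, $\hidden(S')=K$ and $\Ded(S)\tle\Ded(S')$, then $P(S')$ holds.
\item Deciding $P(S)$ from the DAG of $S$ is in NP.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M=\Ded(S)$. For $k,k'\in K$, the key $k$ encrypts $k'$ in $M$ if and only if $M$ has a trail $v\,k\,w\,k'$ with no mark in $v$ and, when $\rho$ is $\sqsubseteq$, no mark in $w$.

Next, $P_{kc}(S)$ holds if and only if there is a non-empty $Z\subseteq K$ such that each $k\in Z$ has a plain-text occurrence in $M$ protected by no key of $K\setminus Z$. If $Z$ exists, then every order fails at a minimal element of $Z$. If not, we can enumerate $K$ by always picking a remaining key each of whose plain-text occurrences is protected by a key already picked, and this is a suitable order. The condition on $k\in Z$ says that $k$ ends a trail of $M$ that has no mark in $F$ and has all its keys in $Z$.

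In all three cases, then, $P(S)$ says that $M$ has a family of at most $\sharp K$ trails with a property that is checkable in polynomial time and survives the erasure of marks. This proves~(1). By Lemma~\ref{lem:basis} and (T1), we have $M\tle B(S)\subseteq M$. So the trails can be taken in $B(S)$ and guessed as paths in the DAG of $S$, which proves~(2).
\end{proof}

\subsection{Small attacks}

On a solved system, we let the intruder send the whole basis of her knowledge each time. Padding these messages prevents accidental equalities, which could reveal a key.

\begin{lemma}\label{lem:small}
Let $L$ extend a solved system $C$, let $E=\st(L)\cup\var(C)$, and let $N=\sharp E$. Let $\theta$ be a solution of $C$ that is injective on $E$, and let $K=\hidden(L\theta)$. Then $C$ has a solution $\tau$ such that
\[
\sharp\st(E\tau)\le N+N^2,\qquad \hidden(L\tau)=K,\qquad \Ded(L\theta)\tle\Ded(L\tau).
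\]
\end{lemma}
\begin{proof}
Number the variables $x_1,\dots,x_n$ of $C$ so that the sets $T_j=T_{x_j}$ form an increasing sequence. Then $\var(T_j)\subseteq\{x_1,\dots,x_{j-1}\}$. A substitution that is injective on $E$ separates $L$ and all the $T_j$, so Lemma~\ref{lem:basis} gives $x_j\theta\in\Syn(B(T_j)\theta)$. If $x_j\theta$ were a name, this name would belong to $B(T_j)\subseteq E$, contrary to injectivity. Hence $\Msg$ is the only sort of each $x_j$.

\emph{Construction.} If $n=0$, take $\tau=\theta$. Otherwise let $x_0$ stand for any term of the ground set $T_1$. For $j=1,\dots,n$, list the elements of $B(T_j)$ as $b_1,\dots,b_N$, with repetitions to reach length $N$, and define
\[
x_j\tau=\langle\cdots\pair{\pair{x_{j-1}}{b_1}}{b_2}\cdots,b_N\rangle\,\tau .
\]
The tuple on the right contains only earlier variables and is deducible from $T_j\cup\{x_1,\dots,x_{j-1}\}$. By induction $T_j\tau\vdash x_j\tau$, so $\tau$ is a solution of $C$. Each variable adds at most $N$ nodes to the DAG of $E$, which gives the size bound.

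\emph{Injectivity.} Let $h$ denote the height of a term. The terms of $E$ have height less than $N$, while $h(x_j\tau)\ge h(x_{j-1}\tau)+N$. If $\tau$ were not injective on $E$, a disagreement would give $x_j\tau=r\tau$ with $j\ge1$, $r\in E$ and $x_j\notin\var(r)$. If $r$ contains a later variable, then $h(r\tau)>h(x_j\tau)$. If not, then $h(r\tau)<N+h(x_{j-1}\tau)\le h(x_j\tau)$. So $\tau$ is injective on $E$.

\emph{Hidden keys.} Lemma~\ref{lem:basis} now applies to both $\theta$ and $\tau$. In both cases, the names deducible from the instance of $L$ are the names that belong to $B(L)$. Deduction creates no names, so by induction on $j$ all names in $x_j\theta$ and $x_j\tau$ occur in $T_j$. Thus $L\theta$ and $L\tau$ also contain the same names, and $\hidden(L\tau)=K$.

\emph{Trails.} We have $x_j\theta\tle x_j\tau$ by induction on $j$, since
\[
x_j\theta\ \in\ \Syn(B(T_j)\theta)\ \tle\ B(T_j)\theta\ \tle\ B(T_j)\tau\ \tle\ x_j\tau .
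\]
The first comparison is (T1), which applies because $B(T_j)\theta\subseteq\Ded(L\theta)$. The second is (T2) with the induction hypothesis. The third holds because pairs add no labels. In the same way,
\[
\Ded(L\theta)\ =\ \Syn(B(L)\theta)\ \tle\ B(L)\theta\ \tle\ B(L)\tau\ \subseteq\ \Ded(L\tau).\qedhere
\]
\end{proof}

\subsection{NP-completeness}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
\emph{Membership.} Let $N$ be the number of distinct subterms of $C$ and $L$, and let $\theta$ be a solution of $C$ such that $P(L\theta)$ holds. As long as $\theta$ makes two distinct subterms equal, apply their most general unifier to $C$ and $L$. By~\eqref{eq:mgu}, this ends with a substitution $\sigma$ such that $\sigma\theta=\theta$ and $\theta$ is injective on the at most $N$ subterms of $C\sigma$ and $L\sigma$.

Apply Theorem~\ref{thm:main} to the constraint system $C\sigma$ and its solution $\theta$. We obtain a derivation, with a substitution $\sigma'$ such that $\sigma'\theta=\theta$, that ends in a solved system $C'$ with solution $\theta$. This derivation has no unification step, since the first one would unify two distinct subterms of $C\sigma$ that $\theta$ makes equal. Hence $\var(C')=\var(C\sigma)$, the set $L\sigma$ extends $C'$, and every solution of $C'$ is a solution of $C\sigma$.

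Let $\tau$ be given by Lemma~\ref{lem:small} for $C'$ and $L\sigma$. Then $\sigma\tau$ is a solution of $C$, and $P(L\sigma\tau)$ holds by Lemma~\ref{lem:trails}(1). The values of $\sigma\tau$ on $\var(C)$ form a DAG with $O(N^2)$ nodes over the names of the input. The algorithm guesses such a DAG, checks in polynomial time that it is a solution, and verifies $P$ by Lemma~\ref{lem:trails}(2).

\emph{Hardness.} It is NP-hard to decide whether the vertices of a graph can be colored with three colors so that adjacent vertices differ~\cite{GJS76}. Given a graph, take distinct names $c_1,c_2,c_3$, a further key $k$, and a variable $x_v$ for each vertex $v$. Put
\begin{gather*}
T=\{\enc(\pair{c_i}{c_j},k)\mid i\ne j\},\qquad L=T\cup\{\enc(k,k)\},\\
C=\{\,T\Vdash\enc(\pair{x_u}{x_v},k)\mid uv \text{ is an edge}\,\}.
\end{gather*}
We have $B(T)=T$ and $B(L)=L$, so $k$ is hidden in both sets. A term $\enc(m,k)$ is therefore deducible from $T$ only if it belongs to $T$, and $C$ has a solution exactly when the graph is 3-colorable. Finally, $L$ is ground, and $P(L)$ holds because of $\enc(k,k)$.
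\end{proof}

\begin{remark}\label{rem:plain}
The wording of~\cite{CCZ} also requires a plain-text occurrence to lie in the first argument of some encryption. There $F$ is $\emptyset$ or, following Example~5.4 of that paper, $\{\enc_2\}$. Our proof covers this variant. Suppose first that some key is deducible from $S$, or that $\enca$ counts as an encryption here. The intruder can then encrypt any deducible message without changing which hidden keys protect its occurrences, so the requirement does not alter $P_{kc}(S)$. Otherwise all keys of $S$ are hidden, and the requirement says that the trail has a key before its last letter. This condition survives the erasure of marks. As $L\theta$ and $L\tau$ in Lemma~\ref{lem:small} have the same deducible keys, they fall in the same case.
\end{remark}

\begin{remark}\label{rem:solved}
The proof in~\cite{CCZ} passes through two statements that we neither use nor reprove: all solutions of a solved system hide the same keys, and the problem takes quadratic time on solved systems (Corollary~5.9 and Proposition~5.10 there). These statements need a restriction on asymmetric encryption. To see this, take a graph, keys $c_1,c_2,c_3,k$, and the solved system with constraints $\{c_1,c_2,c_3\}\Vdash x_v$, where each $x_v$ has sort $\Key$. Let $L$ consist of $c_1,c_2,c_3$, of $\enc(k,k)$, and of $\enca(k,\pair{e}{x_u})$ and $\priv(\pair{e}{x_v})$ for each edge $uv$, with a fresh name $e$ per edge. Then $k$ is hidden in $L\theta$ exactly when $\theta$ is a proper coloring. For the full signature, the problem is thus NP-hard already on solved systems. This is why we make $\theta$ injective first. Theorem~\ref{thm:cycles} needs no restriction.
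\end{remark}

\section{Conclusions}\label{sec:conclusion}

Completeness of the simplification rules, polynomial-time deducibility and the existence of small attacks for key cycles all follow from the identity $\Ded(T\theta)=\Syn(B(T)\theta)$. Memorization needs only the deletion of constraints that are deducible from smaller ones. Since Theorem~\ref{thm:main} concerns the original rules and arbitrary properties, it can be used unchanged in the other applications of~\cite{CCZ}, to authentication and to timestamps.

The proof of Lemma~\ref{lem:basis} uses the facts that terms form a free algebra and that each decomposition returns an argument of its first premise. We do not know how far it extends to primitives with algebraic properties.

\end{document}
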